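\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prob}[equation]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rad}{Rad}

\begin{document}

\begin{center}
{\Large\bf Ranks of commutator forms, the group algebra of a finite $p$-group, and the derived length}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Let $G$ be a finite group. The complex group algebra $\C G$ carries the same information as the list of irreducible character degrees of $G$, with multiplicities. The problem of what two groups with isomorphic group algebras have in common goes back to R.\,Brauer \cite{Br}. For instance, I.M.\,Isaacs proved that $\C G$ determines whether $G$ is nilpotent \cite{I2}.

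The situation is different for the derived length $\dl G$ of a solvable group. S.\,Mattarei found groups of derived lengths $2$ and $3$ that have the same character table, and hence the same group algebra \cite{M1}. He then obtained $p$-groups with this property \cite{M2}, and pairs with derived lengths $n$ and $n+1$ for every $n\ge2$ \cite{M3}. This leaves the question of how far apart the two lengths can be. It can be asked for character tables and for group algebras, and in neither case do I know of a published example where the difference exceeds one.

The goal of this paper is to answer the question for group algebras. There is no bound at all:

\smallskip
{\sl Every finite $p$-group embeds in a $p$-group $H$ such that $\C H\simeq\C G$ for some group $G$ of nilpotency class at most two. In particular, for every prime $p$, the derived length of $H$ is not bounded by any function of that of $G$.}
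\smallskip

\noindent
The closest earlier statement is Isaacs' theorem that every finite {\it set\/} of powers of $p$ containing $1$ is the set of degrees of a group of class at most two \cite{I3}. It gives no control of the multiplicities. I stress that the harder question, the one for character tables, is {\it not\/} settled here.

In Section 1, we encode degrees and class sizes in two polynomials. For groups of class two, the first of them is the distribution of ranks in a linear family of alternating forms.

In Section 2, we show that passing to the wreath product with $C_p$ has the same effect on this polynomial as bordering a block diagonal alternating matrix. This gives the result stated above.

Section 3 deals with groups $H$ of class less than $p$. Here it suffices to multiply $H$ by an Abelian group, and the class sizes can be matched too. If $H$ has exponent $p$, the isomorphism holds over $\Z[1/p]$. By contrast, the integral group ring does determine the derived length \cite{Ob}.

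In Section 4, we give explicit pairs for all primes that share both the degrees and the class sizes. We also show that Abelian direct factors are not responsible for the phenomenon. Some questions are collected in Section 5.

All groups are finite, except for one matrix group in Section 4, and logarithms are to base $p$. Clifford theory is used as in \cite[ch.\,6]{I1}.

\section{Degrees and ranks}

For a $p$-group $G$, set
\[
M_G(t)=\frac1{|G|}\sum_{\chi\in\Irr G}\chi(1)^2\,t^{\log\chi(1)},\qquad
K_G(t)=\frac1{|G|}\sum_{g\in G}t^{\log|G:C_G(g)|}.
\]
Both polynomials are multiplicative in direct products, and both equal $1$ for Abelian groups. The following is clear from Wedderburn's theorem.

\begin{lem}\label{pad}
Suppose $M_G=M_H$, and let $A$ be an Abelian group with $|G|=|H||A|$. Then $\C G\simeq\C[H\times A]$. If also $K_G=K_H$, then $G$ and $H\times A$ have the same number of conjugacy classes of each size.
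\end{lem}

Recall that if $N$ is normal in $G$ and $\mathcal O$ is a $G$-orbit in $\Irr N$, then
\begin{equation}\label{mass}
\sum_{\chi\text{ over }\mathcal O}\frac{\chi(1)^2}{|G|}=\sum_{\theta\in\mathcal O}\frac{\theta(1)^2}{|N|}.
\end{equation}
This follows by restricting the regular representation to $N$. We also need a standard formula for degrees.

\begin{lem}\label{heis}
Let $N$ be a subgroup of $T$ containing $T'$, and $\lambda$ a $T$-invariant linear character of $N$. Then $b(g,h)=\lambda(ghg^{-1}h^{-1})$ is an alternating bicharacter of $T$, and $\theta(1)^2=|T:\Rad b|$ for every $\theta\in\Irr T$ over $\lambda$.
\end{lem}
\begin{proof}
If $\rho$ affords $\theta$, then $N$ acts by the scalars $\lambda$, so $\rho(g)\rho(h)\rho(g)^{-1}=b(g,h)\rho(h)$. Hence $b$ is a bicharacter. The same identity shows that $\rho(h)$ is scalar for $h\in\Rad b$ and has trace zero otherwise. Now use $\sum_h|\theta(h)|^2=|T|$.
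\end{proof}

\noindent{\bf Definition.}
A {\it family\/} is a linear map $B:\xi\mapsto B_\xi$ from a finite $\F_p$-space $X$ to the space of alternating forms on a finite $\F_p$-space $V$. We write $2r(\xi)$ for the rank of $B_\xi$.

\smallskip
Given a family, choose a bilinear map $c:V\times V\to X^*$ such that $c(v,v')-c(v',v)$ is the functional $\xi\mapsto B_\xi(v,v')$. For instance, take the upper triangular part in some basis; this works for $p=2$ as well. Let $G(B)$ be the set $V\times X^*$ with the product
\[
(v,z)(v',z')=(v+v',\,z+z'+c(v,v')).
\]
This is a group of class at most two. The characters of its central subgroup $X^*$ are indexed by $X$. By \eqref{mass} and Lemma~\ref{heis}, over $\xi$ there are exactly $|V|p^{-2r(\xi)}$ irreducible characters, all of degree $p^{r(\xi)}$. Thus
\begin{equation}\label{rank}
M_{G(B)}(t)=\frac1{|X|}\sum_{\xi\in X}t^{r(\xi)}.
\end{equation}

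\section{Wreath products and bordered matrices}

The irreducible characters of the base group of $G\wr C_p$ are the $p$-tuples $(\theta_1,\dots,\theta_p)$ with $\theta_i\in\Irr G$. A non-constant tuple induces irreducibly. A constant tuple is invariant, and the characters over it are its $p$ extensions. Therefore \eqref{mass} gives
\begin{equation}\label{wr}
M_{G\wr C_p}(t)=t\,M_G(t)^p+(1-t)\sum_{\theta\in\Irr G}\Bigl(\frac{\theta(1)^2}{|G|}\Bigr)^{p}t^{\,p\log\theta(1)}.
\end{equation}
In particular, the left-hand side depends only on $\C G$. Mattarei proved the analogous statement for character tables, and used it to carry a difference in derived length through iterated wreath products \cite{M3}. To make the difference {\it grow}, we return to class two after each step. The next result allows us to do so.

\begin{prop}\label{border}
For every family $B$ there is a family $\tilde B$ such that
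\[
M_{G(\tilde B)}=M_{G(B)\wr C_p}\qquad\text{and}\qquad |G(\tilde B)|=p\,|G(B)|^{2p-1}.
\]
\end{prop}
\begin{proof}
Write $G=G(B)$. A character $\theta$ over $\xi$ satisfies $\theta(1)^2/|G|=p^{2r(\xi)}/(|V||X|)$, and there are $|V|p^{-2r(\xi)}$ of them. Hence the sum in \eqref{wr} equals
\[
D(t)=\frac1{|X|^p}\sum_{\xi\in X}\Bigl(\frac{p^{2r(\xi)}}{|V|}\Bigr)^{p-1}t^{\,p\,r(\xi)}.
\]
Set
\[
\tilde X=X^p\oplus(V^*)^{p-1},\qquad W=V^p\oplus(X^*)^{p-1},\qquad \tilde V=W\oplus\F_pe.
\]
To a point $\omega=(\xi_1,\dots,\xi_p;\eta_2,\dots,\eta_p)$ of $\tilde X$ attach the alternating form
$S_\omega=B_{\xi_1}\oplus\dots\oplus B_{\xi_p}\oplus0$ on $W$ and the linear form
\[
\ell_\omega(v_1,\dots,v_p;z_2,\dots,z_p)=\sum_{i=2}^p\bigl(\eta_i(v_i)+z_i(\xi_i-\xi_1)\bigr).
\]
Both depend linearly on $\omega$, so the matrices
\[
\tilde B_\omega=\begin{pmatrix}S_\omega&\ell_\omega\\-\ell_\omega^{\,t}&0\end{pmatrix}
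\]
form a family on $\tilde V$. The order of $G(\tilde B)$ is $|\tilde V||\tilde X|=p\,|G|^{2p-1}$.

The rank of $\tilde B_\omega$ equals that of $S_\omega$ if $\ell_\omega$ vanishes on the radical of $S_\omega$, and exceeds it by two otherwise. This radical is $\bigoplus_i\Rad B_{\xi_i}\oplus(X^*)^{p-1}$. So the first case occurs exactly when all the $\xi_i$ are equal to some $\xi$ and every $\eta_i$ vanishes on $\Rad B_\xi$. For a given $\xi$ there are $p^{2r(\xi)(p-1)}$ such points $\omega$, and at each of them $S_\omega$ has rank $2p\,r(\xi)$. Since $|\tilde X|=|X|^p|V|^{p-1}$, these points contribute $D(t)$ to the average of $t^{(\operatorname{rank}S_\omega)/2}$ over $\tilde X$. The whole average is $M_G(t)^p$. By \eqref{rank},
\[
M_{G(\tilde B)}(t)=D(t)+t\bigl(M_G(t)^p-D(t)\bigr),
\]
which agrees with \eqref{wr}.
\end{proof}

\begin{thm}\label{embed}
Let $p$ be a prime and $n\ge1$. There are $p$-groups $G_n$ and $H_n$ such that

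{\sf (i)} $\C G_n\simeq\C H_n$;

{\sf (ii)} $G_n$ has class at most two, whereas $\dl H_n=n$;

{\sf (iii)} $H_n$ contains a copy of every group of order $p^n$.
\end{thm}
\begin{proof}
Take $G_1=H_1=C_p$, which is $G(B)$ for $V=\F_p$ and $X=0$. Suppose $G_n=G(B)$ and $\C G_n\simeq\C H_n$. Put
\[
G_{n+1}=G(\tilde B),\qquad H_{n+1}=(H_n\wr C_p)\times A,
\]
where $A$ is Abelian of order $|G_n|^{p-1}$. These groups have the same order. By \eqref{wr} and Proposition~\ref{border},
\[
M_{H_n\wr C_p}=M_{G_n\wr C_p}=M_{G_{n+1}}.
\]
Lemma~\ref{pad} now gives (i).

By induction, $H_n$ contains the $n$-fold iterated wreath product of $C_p$. This is a Sylow $p$-subgroup of the symmetric group of degree $p^n$, and (iii) follows from Cayley's theorem. This Sylow subgroup has derived length $n$, while $\dl H_{n+1}\le\dl H_n+1$. Hence $\dl H_n=n$.
\end{proof}

\begin{cor}
Let $\mathcal X$ be a subgroup-closed class of finite $p$-groups that contains all those of class at most two. If $\C G$ determines whether a $p$-group $G$ lies in $\mathcal X$, then $\mathcal X$ consists of all finite $p$-groups.
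\end{cor}

\section{Groups of class less than $p$}

Let $H$ be a $p$-group of class less than $p$. The Lazard correspondence makes the set $H$ into a Lie ring $\h$ with the same class, derived length and centralisers, see \cite{Kh}. Let $\hat\h$ be the group of characters of $(\h,+)$. For $\xi\in\hat\h$, set
\[
\h_\xi=\{x\in\h\mid \xi([x,y])=1\text{ for all }y\in\h\}.
\]
We use the orbit method in the following form \cite{Ka,BS}: the $H$-orbits in $\hat\h$ correspond bijectively to the irreducible characters of $H$, and the character $\chi$ attached to the orbit of $\xi$ satisfies $\chi(1)^2=|H{\cdot}\xi|=|\h:\h_\xi|$. Consequently,
\begin{equation}\label{orbit}
M_H(t)=\frac1{|\h|}\sum_{\xi\in\hat\h}t^{\frac12\log|\h:\h_\xi|},\qquad
K_H(t)=\frac1{|\h|}\sum_{x\in\h}t^{\log|[\h,x]|}.
\end{equation}
These are, in a different notation, the counting formulas of O'Brien and Voll \cite{OV}. They involve the bracket only as a bilinear map $\h\times\h\to\h'$, and not the position of $\h'$ inside $\h$. We may therefore move $\h'$ into the centre.

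\begin{thm}\label{lazard}
Let $H$ be a non-Abelian $p$-group of class less than $p$, and $A$ an elementary Abelian group of order $|H'|$. There is a group $G$ of class two such that

{\sf (i)} $\C G\simeq\C[H\times A]$;

{\sf (ii)} $G$ and $H\times A$ have the same number of conjugacy classes of each size;

{\sf (iii)} if $H$ has exponent $p$, then $\Z[1/p]\,G\simeq\Z[1/p]\,[H\times A]$.
\end{thm}
\begin{proof}
Note that $p$ is odd. Let $G$ be the set $\h\times\h'$ with the product
\[
(x,z)(y,w)=(x+y,\,z+w+\tfrac12[x,y]).
\]
Then $|G|=|H||A|$, and the commutator of $(x,z)$ and $(y,w)$ is $(0,[x,y])$. The class of $(x,z)$ therefore has $|[\h,x]|$ elements, so $K_G=K_H$.

The subgroup $\h_\xi$ depends only on the restriction $\lambda$ of $\xi$ to $\h'$, and every $\lambda$ has the same number of extensions to $\h$. By Lemma~\ref{heis}, the characters of $G$ over $\lambda$ have degree $|\h:\h_\xi|^{1/2}$. Comparing \eqref{mass} with \eqref{orbit} gives $M_G=M_H$. Parts (i) and (ii) follow from Lemma~\ref{pad}.

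If $H$ has exponent $p$, then so do $G$ and $H\times A$. It remains to show that $\C P$ determines $\Z[1/p]\,P$ for any group $P$ of exponent $p$. Let $\zeta$ be a primitive $p$-th root of unity and $\Lambda=\Z[1/p,\zeta]$. A non-trivial $\chi\in\Irr P$ is monomial, so it is afforded by a matrix representation $\rho_\chi$ over $\Lambda$. Some element of $P$ acts as the scalar $\zeta$, so $\chi$ has exactly $p-1$ Galois conjugates. Choosing one $\chi$ from each Galois orbit, we obtain a homomorphism
\[
\Z[1/p]\,P\longrightarrow\Z[1/p]\times\prod_\chi\mathrm{Mat}_{\chi(1)}(\Lambda),
\]
which becomes bijective over $\Q$. By Fourier inversion, the coefficient of $g$ in the preimage of $(a,(a_\chi))$ is
\[
\frac1{|P|}\Bigl(a+\sum_\chi\chi(1)\operatorname{Tr}_{\Q(\zeta)/\Q}\tr\bigl(\rho_\chi(g^{-1})a_\chi\bigr)\Bigr).
\]
This lies in $\Z[1/p]$, so the homomorphism is bijective. Its target depends only on $\C P$.
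\end{proof}

\begin{cor}\label{witt}
Let $d\ge2$ and $p\ge2^d-1$. There are two groups of exponent $p$ and order $p^{2^{d+1}-4}$, one of class two and the other of derived length $d$, that have the same class sizes and isomorphic group algebras over every field of characteristic different from $p$.
\end{cor}
\begin{proof}
Let $n=2^d-1$. Consider the Lie algebra $\h$ over $\F_p$ with basis $e_1,\dots,e_n$ and bracket $[e_i,e_j]=(j-i)e_{i+j}$, where $e_k=0$ for $k>n$. Its class is $n-1<p$. If $\h_a$ denotes the span of the $e_i$ with $i\ge a$, then $[\h_a,\h_a]=\h_{2a+1}$. So the $k$-th derived algebra is $\h_{2^{k+1}-1}$. Thus $\dl\h=d$ and $\dim\h'=n-2$. Apply Theorem~\ref{lazard} to the corresponding group.
\end{proof}

\noindent{\bf Remark.}
A $p$-group of derived length $d$ has class at least $2^{d-1}$, and hence order greater than $p^{2^{d-1}}$. So the logarithm of the order in Corollary~\ref{witt} is optimal up to a factor of four.

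\section{Explicit pairs for all primes}

In this section $p$ is arbitrary and $R=\Z/p^n$, $n\ge1$. Set
\[
\Phi_n(t)=p^{-3n}\sum_{v\in R^3}t^{\log o(v)},
\]
where $o(v)$ is the order of $v$. With $\Phi_0=1$, we have $\Phi_n=p^{-3}\Phi_{n-1}+(1-p^{-3})t^n$.

Let $N_n$ be the set $R^3\times\Lambda^2R^3$ with the product
\[
(v,w)(v',w')=\Bigl(v+v',\ w+w'+\sum_{i<j}v_iv'_j\,e_i\wedge e_j\Bigr).
\]
It is a group of class two and order $p^{6n}$, with commutator map $v\wedge v'$. For $n\ge0$, let $L_n$ be the kernel of $GL_2(\Z/p^{n+2})\to GL_2(\Z/p)$. Its order is $p^{4n+4}$.

\begin{prop}\label{gl2}
We have $M_{N_n}=M_{L_n}=\Phi_n(t)$ and $K_{N_n}=K_{L_n}=\Phi_n(t^2)$.
\end{prop}
\begin{proof}
1. If $v\in R^3$ has order $p^j$, then $v=p^{n-j}e_1$ in a suitable basis, so $|v\wedge R^3|=p^{2j}$. Similarly, an alternating form of order $p^j$ on $R^3$ is $p^{n-j}e_1^*\wedge e_2^*$ in a suitable basis, and its radical has index $p^{2j}$. Together with \eqref{mass} and Lemma~\ref{heis}, this gives both formulas for $N_n$.

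2. A $2\times2$ matrix $\beta$ that is not scalar modulo $p$ has a cyclic vector. Hence its centraliser modulo $p^j$ is spanned by $1$ and $\beta$, and has index $p^{2j}$. Two elements $1+px$ and $1+py$ of $L_n$ commute if and only if $[x,y]\equiv0\pmod{p^n}$. So the class of $1+px$ has size $p^{2j}$, where $p^j$ is the order of $x$ in $\mathrm{Mat}_2(R)/R{\cdot}1\simeq R^3$. This gives $K_{L_n}$.

3. The degrees are found by the usual Clifford theory for $GL_2$, cf.\ \cite{St}. We include the computation. Put $m=n+2$, $k=\lfloor m/2\rfloor$, $l=m-k$ and $\Gamma_i=1+p^i\mathrm{Mat}_2(\Z/p^m)$, so that $L_n=\Gamma_1$. Fix a faithful character $\psi$ of $\Z/p^m$. The characters of the Abelian group $\Gamma_l$ are $\psi_\beta(1+x)=\psi(\tr\beta x)$, with $\beta$ taken modulo $p^k$. The restriction of $\psi_\beta$ to the central subgroup $\Gamma_{m-1}$ is described by $\beta$ modulo $p$.

Suppose $\beta$ is not scalar modulo $p$, and let $Z=1+p\Z[\beta]$, an Abelian subgroup of $\Gamma_1$. By step 2, the stabiliser of $\psi_\beta$ is $T=Z\Gamma_k$, which has index $p^{2(k-1)}$. Also $T'\subset\Gamma_{k+1}\subset\Gamma_l$, so Lemma~\ref{heis} applies to $\lambda=\psi_\beta$.

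Take $g\in T$ and $h=1+y\in\Gamma_k$. Since $2k+1\ge m$, we have $ghg^{-1}h^{-1}=1+gyg^{-1}-y$, and therefore
\[
b(g,h)=\psi\bigl(\tr((g^{-1}\beta g-\beta)y)\bigr).
\]
Thus $g$ pairs trivially with $\Gamma_k$ if and only if it commutes with $\beta$ modulo $p^l$, that is, $g\in Z\Gamma_l$. As $Z$ is Abelian, it lies in $\Rad b$, and it follows that $\Rad b=Z\Gamma_l$. This subgroup has index $p^{2(l-k)}$ in $T$. Hence every irreducible character of $L_n$ over $\psi_\beta$ has degree $p^{2(k-1)+(l-k)}=p^n$.

Suppose now that $\beta$ is scalar modulo $p$. Then the corresponding character of $\Gamma_{m-1}$ extends to a linear character of $L_n$ factoring through the determinant. Twisting by it identifies the characters over it with $\Irr L_{n-1}$.

Of the $p^4$ characters of $\Gamma_{m-1}$, exactly $p$ are of the second kind. By \eqref{mass},
\[
M_{L_n}=p^{-3}M_{L_{n-1}}+(1-p^{-3})t^n.
\]
Since $L_0$ is Abelian, we obtain $M_{L_n}=\Phi_n$.
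\end{proof}

\begin{thm}\label{all}
For every prime $p$ and every $d\ge2$ there are $p$-groups $P_2,\dots,P_d$, with $\dl P_i=i$ and $P_2$ of class two, that have isomorphic complex group algebras and the same number of conjugacy classes of each size.
\end{thm}
\begin{proof}
By Proposition~\ref{gl2} and Lemma~\ref{pad}, for $n\ge2$ the groups $N_n$ and $\tilde L_n=L_n\times C_p^{\,2n-4}$ have the same degrees and class sizes.

The first congruence subgroup of $GL_2(\Z_p)$ is the inverse limit of the $L_n$. It is Zariski dense in $GL_2$, hence not solvable. So $\dl L_n$ is unbounded. Moreover, $\dl L_2=2$, and $\dl L_{n+1}\le\dl L_n+1$ because $L_{n+1}$ is a central extension of $L_n$. Thus every $i\ge2$ equals $\dl L_{n(i)}$ for some $n(i)\ge2$.

Let $P_2=N_{n(2)}\times\dots\times N_{n(d)}$. For $i\ge3$, obtain $P_i$ from $P_2$ by replacing the factor $N_{n(i)}$ with $\tilde L_{n(i)}$.
\end{proof}

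So far we have used Abelian direct factors to adjust the orders. For the group algebra they can be avoided. Recall that $G$ is a {\it stem group\/} if $Z(G)\subset G'$. Such a group has no non-trivial Abelian direct factor.

\begin{cor}
For every prime $p$ and every $d\ge2$ there are stem $p$-groups $G$ and $H$ with $\C G\simeq\C H$, where $G$ has class two and $\dl H=d$.
\end{cor}
\begin{proof}
By P.\,Hall \cite{Ha}, every $p$-group is isoclinic to a stem $p$-group. Isoclinic non-Abelian groups have the same class and derived length, and their numbers of characters of each degree are proportional to their orders. Hence Theorem~\ref{all} yields stem groups $G$ of class two and $H$ of derived length $d$ with $M_G=M_H$. Only the orders may differ.

Let $E=G(B)$, where $V=\F_p\oplus\F_p^3$, $X=(\F_p^3)^*$ and $B_\xi((a,v),(a',v'))=\xi(av'-a'v)$. Every non-zero $B_\xi$ has rank two. So $E$ and $N_1$ are stem groups of class two, of orders $p^7$ and $p^6$, with $M_E=M_{N_1}=\Phi_1$. If the orders of $G$ and $H$ differ by a factor $p^a$, multiply the smaller group by $E^a$ and the larger by $N_1^a$.
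\end{proof}

\section{Some open problems}

The character table determines the nilpotency class, so our groups of class two cannot share a table with a group of derived length greater than two. The following question is therefore untouched.

\begin{prob}
Suppose that $G$ and $H$ are solvable groups with the same character table. Is $\dl H$ bounded in terms of $\dl G$?
\end{prob}

Theorem~\ref{embed} places an arbitrary $p$-group only as a subgroup, while Theorem~\ref{lazard} places it as a direct factor under a restriction on the class.

\begin{prob}
Is there, for every $p$-group $H$, a group $G$ of class at most two with $M_G=M_H$?
\end{prob}

A positive answer would reduce Brauer's problem of describing the possible complex group algebras, for $p$-groups and up to Abelian direct factors, to the case of class two.

\end{document}
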